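\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rd}{\operatorname{rd}}

\title{Computing packedness and optimizing sums of algebraic functions\\ to high precision, with the optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The packedness of a curve is the largest ratio between the length of the curve inside a ball and the radius of that ball. Like many geometric objectives, it is the maximum of a sum of $n$ algebraic functions of a few variables. Vigneron's general method for such sums takes time polynomial in $1/\eps$.

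We improve the dependence on $\eps$ exponentially and obtain the optimal exponent of $n$. For fixed $d$ and $\delta>0$, a sum of $n$ bounded semialgebraic functions of $d$ variables, each of constant complexity with $\tau$-bit coefficients, can be optimized up to error $\eps$ in expected time $n^{d+\delta}\poly(\tau+\log(1/\eps))$. The summands may also be integrals of such functions.

It follows that $k$ bits of the packedness of a polygonal curve in $\R^d$ can be computed in expected time $n^{d+1+\delta}\poly(\tau+k)$. We prove that, for every $d\geq 2$, the Strong Exponential Time Hypothesis rules out time $O(n^{d+1-\delta})$, already for $O(\log n)$ bits and for curves of polylogarithmic packedness.
\end{abstract}

\section{Introduction}

A realistic input model replaces the worst case by a parameter that is expected to be small in practice. For curves, a widely used model is that of Driemel, Har-Peled and Wenk~\cite{DHW}. They call a curve \emph{$c$-packed} if every ball of radius $r$ contains at most $cr$ of its length. The Fr\'echet distance of two such curves can be $(1+\eps)$-approximated in roughly $O(cn/\eps)$ time~\cite{DHW,BDHR}. To test such a model on data one has to compute its parameter~\cite{BSVK}. Here the parameter is the \emph{packedness}, the least valid $c$.

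Gudmundsson, Sha and Wong~\cite{GSW} took up this problem with cubes in place of balls. They gave a $2$-approximation in $O(dn^2\log n)$ time and a planar $(6+\eps)$-approximation in about $n^{4/3}$ time. For squares the exact value takes $O(n^3)$ time~\cite{GKS}. Har-Peled and Zhou~\cite{HZ} reached a constant factor in $O(n\log^2 n)$ time. For discs, Aghamolaei et al.~\cite{AKGM} report an exact $O(n^5)$-time algorithm, as well as a $(1+\eps)$-approximation whose time is cubic in $n$ and polynomial in $1/\eps$.

The reason for the switch to cubes in~\cite{GSW} is algebraic. The length inside a ball is a sum of up to $n$ square roots that depend on the centre and the radius. Eliminating the roots produces polynomials of degree exponential in $n$, so the usual tools of real algebraic geometry become too slow. This difficulty is common in geometric optimization. It appears in the Fermat--Weber problem~\cite{Bajaj}, and it affects any non-convex objective that adds up many distances, lengths or volumes. Vigneron~\cite{Vigneron} gave an FPTAS for sums of nonnegative algebraic functions in fixed dimension. It yielded the first FPTAS for several problems, among them the maximum overlap of polyhedra under rigid motions. For packedness in $\R^d$ it takes $O((n/\eps)^{d+2}\log^{d+2}(n/\eps))$ time~\cite{GSW}, which is exponential in the number of bits requested. This leads to two questions.
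\begin{enumerate}
\item Can sums of algebraic functions be optimized in time polynomial in $\log(1/\eps)$, and as fast in $n$ as one can build their arrangement?
\item What is the true complexity of packedness, in its original definition with balls?
\end{enumerate}

Our first result answers the first question positively in the bit model. We replace each summand by a piecewise polynomial function. The number of pieces and their degrees are polynomial in the number of bits, and each piece is a semialgebraic set of \emph{constant} complexity. Adding polynomials does not raise their degree. Hence the whole sum becomes a single low-degree polynomial on each cell of an arrangement.

Approximations of polylogarithmic size are known from the analytic parametrizations of Yomdin~\cite{Yomdin} and of Binyamini and Novikov~\cite{BN}. For one variable see also~\cite{KN}, and for high-precision volumes see~\cite{LMS}. A parametrization gives each function its own charts, whereas we need all $n$ approximations in the same coordinates. We construct them directly, using the distance to the nearest critical point as a local scale, as in the analysis of Newton's method~\cite{Smale}. To visit the arrangement we use the point-enclosure structure of Agarwal, Aronov, Ezra and Zahl~\cite{AAEZ}, which rests on a theorem of Guth~\cite{Guth}.

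Our second result is a matching lower bound for packedness under the Strong Exponential Time Hypothesis (SETH). Thus the complexity of packedness at high precision is $n^{d+1\pm o(1)}$ in every dimension $d\ge2$, and in particular cubic in the plane. The customary source of hardness in fixed dimension, the 3SUM hypothesis, has recently been refuted~\cite{AV}; see also~\cite{Fischer}. Our reduction passes through a problem in the spirit of GeomBase~\cite{GO}. Like Chen's reductions for inner products~\cite{Chen}, it packs bits into integers by Chinese remaindering.

\subsection{Preliminaries and our results}

Let $\pi$ be a polygonal curve in $\R^d$ with edges $s_1,\dots,s_{n-1}$. For the ball $B(c,r)$ with centre $c$ and radius $r>0$, put
\[
\Psi(c,r)=\frac1r\sum_i|s_i\cap B(c,r)|.
\]
The packedness of $\pi$ is $\sup\Psi$. Parts that are traversed several times count several times.

A subset of $\R^d$ has \emph{format $(b,\tau)$} if it is a Boolean combination of sign conditions on at most $b$ integer polynomials of degree at most $b$, with coefficients of absolute value at most $2^\tau$. A function has the format of its graph. Running times count bit operations, and polynomials are written densely.

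\begin{theorem}\label{thm:sum}
Fix integers $d,b\ge1$ and $m\ge0$, and a real $\delta>0$. Let $g_1,\dots,g_n:\R^d\times[0,1]^m\to[-2^\tau,2^\tau]$ have format $(b,\tau)$. Let $X\subseteq\R^d$ be a non-empty intersection of at most $n$ sets of format $(b,\tau)$, and let
\[
F(x)=\sum_{i=1}^n\int_{[0,1]^m}g_i(x,y)\,dy .
\]
Given $0<\eps<1$, one can compute a rational $v$ and a point $\hat x\in X$ with algebraic coordinates such that
\[
|v-\sup\nolimits_XF|\le\eps\qquad\text{and}\qquad F(\hat x)\ge\sup\nolimits_XF-\eps,
\]
in expected time $n^{d+\delta}\poly(\tau+\log(1/\eps))$.
\end{theorem}

For $m=0$ the objective is simply $\sum_i g_i(x)$. The functions need not be continuous, and minimization follows by changing signs. The degree of the polynomial in the running time depends only on the fixed parameters.

\begin{theorem}\label{thm:upper}
Fix $d$ and $\delta>0$. Given a polygonal curve in $\R^d$ with $n$ vertices and $\tau$-bit rational coordinates, one can $(1+\eps)$-approximate its packedness in expected time $n^{d+1+\delta}\poly(\tau+\log(1/\eps))$.
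\end{theorem}

SETH states that for every $\delta>0$ there is a $k$ such that no algorithm, randomized or not, solves $k$-SAT on $\nu$ variables in time $O(2^{(1-\delta)\nu})$.

\begin{theorem}\label{thm:lower}
Fix $d\ge2$ and $\delta>0$. Assuming SETH, no algorithm computes a $(1+n^{-2})$-approximation of the packedness of a polygonal curve in $\R^d$ with $n$ vertices in time $O(n^{d+1-\delta})$. This holds even if the coordinates are rationals with $O(\log n)$ bits and the curve is $(\log^3n)$-packed.
\end{theorem}

Packedness in $\R^{d-1}$ is a sum in $d$ variables. So under SETH the exponent in Theorem~\ref{thm:sum} is optimal for every $d\ge3$. Section~\ref{sec:algorithm} proves Theorems~\ref{thm:sum} and~\ref{thm:upper}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

We call a set, function or point \emph{$L$-tame} if it has format $(O(1),O(L))$. The hidden constants depend only on the fixed parameters. We identify $\C$ with $\R^2$. The following standard facts hold in fixed dimension and follow from cylindrical algebraic decomposition~\cite{Collins,BPR}.
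\begin{description}
\item[(F1)] A set defined by a first-order formula of constant size and degree, with $O(L)$-bit coefficients, is $L$-tame. So are its connected components. It splits into $O(1)$ $L$-tame cells, each of which is mapped injectively to $\R^e$ by a coordinate projection, where $e$ is the dimension of the cell. If it is non-empty, it contains an $L$-tame point. All of these can be computed in $\poly(L)$ time. A nonzero $L$-tame number has absolute value between $2^{-O(L)}$ and $2^{O(L)}$.
\item[(F2)] A non-empty intersection of finitely many $L$-tame sets of a common format contains an $L$-tame point. The finite endpoints of its projection to the first axis are $L$-tame. The constants do not depend on the number of sets. Indeed, each cell of Collins's decomposition is described by $O(1)$ projection polynomials, and each of these is computed from $O(1)$ input polynomials.
\item[(F3)] One can decide whether a semialgebraic set is empty, and otherwise find an algebraic point in it, in time polynomial in the length of its description.
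\end{description}

\section{A high-precision algorithm}\label{sec:algorithm}

We first approximate a single summand by polynomial pieces (Section~\ref{sec:pieces}). The approximation fails near some singularities, so we then show that a near-optimal point stays away from them (Section~\ref{sec:point}). Finally we build a data structure that adds up the pieces (Section~\ref{sec:tree}), and we optimize in each of its leaves (Section~\ref{sec:together}).

\subsection{Few polynomial pieces}\label{sec:pieces}

We begin with polynomials that are close to the identity, where one power series gives the root.

\begin{lemma}\label{lem:series}
Fix $D\ge1$ and let $\gamma=1/(4D+4)$. For $w\in\C^{D+1}$ with $\|w\|_\infty\le\gamma$, the polynomial $t+\sum_{j=0}^Dw_jt^j$ has exactly one root $T(w)$ with $|t|<1$. In $\poly(N)$ time one can compute $T_N\in\Z[w]$ such that $|T(w)-T_N(w)|\le2^{-N}$ for all these $w$.
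\end{lemma}
\begin{proof}
If $\|w\|_\infty\le2\gamma$, then $|\sum w_jt^j|\le1/2$ on the unit circle. By Rouch\'e's theorem there is exactly one root in the unit disc. It is simple, and hence holomorphic in $w$. For $\|w\|_\infty\le\gamma$, apply Cauchy's estimate to $\zeta\mapsto T(\zeta w)$ on $|\zeta|\le2$. It shows that the homogeneous part of degree $j$ in the Taylor series of $T$ has modulus at most $2^{-j}$. So we may take for $T_N$ the Taylor polynomial of degree $N$.

The identity $T=-\sum w_jT^j$ and $T(0)=0$ determine each homogeneous part from those of lower degree. The coefficients are therefore integers, and by Cauchy's estimate they have $O(N)$ bits.
\end{proof}

The next lemma reduces an arbitrary root to this situation. Write $f_a(Y)=\sum_{j=0}^Da_jY^j$, and let
\[
\Omega(D,L)=\{(a,y)\in\R^{D+1}\times\C:\ \|a\|_\infty\le2^L,\ |a_D|\ge2^{-L},\ f_a(y)=0\}.
\]

\begin{lemma}\label{lem:roots}
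Fix $D\ge1$. In $\poly(L)$ time one can partition $\Omega(D,L)$ into $L$-tame sets $E$ and compute polynomials $q_E\in\Q(\sqrt{-1})[a]$ such that $|y-q_E(a)|\le2^{-L}$ for all $(a,y)\in E$.
\end{lemma}
\begin{proof}
We use induction on $D$. We give each pair $(a,y)$ a label, and the sets $E$ are the label classes.

Let $\kappa$ be a small power of $1/2$ that depends only on $D$. For $\zeta\in\C$ with $2^\sigma\le|\zeta|<2^{\sigma+1}$ and $\sigma\in\Z$, define $\rd(\zeta)$ by rounding the real and imaginary parts down to multiples of $\kappa^22^{\sigma-1}$. Then $|\rd(\zeta)-\zeta|\le\kappa^2|\zeta|$. If $|\zeta|$ ranges between $2^{-O(L)}$ and $2^{O(L)}$, then $(\sigma,\rd(\zeta))$ takes $O(L)$ values, each with $O(L)$ bits.

Let $f=f_a$. If $D\ge2$, let $z$ be the lexicographically first among the roots of $f'$ nearest to $y$. Apply the induction hypothesis to $f'$ and $z$ with a parameter $L'=L+O(1)$. It gives a piece $E'$ and a polynomial $q$ with
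\[
|q(a)-z|\le\kappa^22^{-L-2}.
\]
If $D=1$, put $z=q=0$ and omit $E'$. Let $\Delta=|y-z|$. If $\Delta\le2^{-L-1}$, the label is $E'$ and we take $q_E=q$.

Otherwise let $2^\sigma\le\Delta<2^{\sigma+1}$, and put
\[
\rho=\kappa2^\sigma,\qquad\omega=\rd(y-z),\qquad\lambda=\rd\!\left(\frac1{\rho f'(y)}\right).
\]
The label is $(E',\rho,\omega,\lambda)$. All roots of $f$ and $f'$ have modulus at most $2^{O(L)}$. The roots $z_j$ of $f'$ are at distance at least $\Delta$ from $y$, and $f'(y)=Da_D\prod_j(y-z_j)$. Hence $\Delta$ and $|f'(y)|$ both lie between $2^{-O(L)}$ and $2^{O(L)}$. So there are $\poly(L)$ labels. Each label class is defined by a formula of constant size, and is $L$-tame by (F1).

Put $y_0=q(a)+\omega$. Since $\kappa\Delta/2<\rho\le\kappa\Delta$, we have
\[
|y_0-y|\le\kappa^22^{-L-2}+\kappa^2\Delta\le3\kappa\rho.
\]
In the following estimates the constants depend only on $D$. For $|u|\le2\rho$,
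\[
\frac{f'(y+u)}{f'(y)}=\prod_j\Bigl(1+\frac u{y-z_j}\Bigr)=1+O(\kappa),
\]
and integration gives $f(y+u)=f'(y)\,u\,(1+O(\kappa))$. Substitute $u=y_0-y+\rho t$ with $|t|\le1$. As $\lambda\rho f'(y)=1+O(\kappa)$, we obtain
\[
\lambda f(y_0+\rho t)=t+O(\kappa)\qquad\text{for }|t|\le1.
\]
Write the left side as $t+\sum w_jt^j$. For small $\kappa$, Cauchy's estimate gives $\|w\|_\infty\le\gamma$. The number $(y-y_0)/\rho$ is a root in the unit disc, so it equals $T(w)$.

For a fixed label, $y_0$ and the $w_j$ are polynomials in $a$ that we can compute. Take $q_E=y_0+\rho T_N(w)$, with $N=O(L)$ so large that $\rho2^{-N}\le2^{-L}$.
\end{proof}

Let $\xi:\R^e\to\R$ be an $H$-tame function. Regard each polynomial in the description of its graph as a polynomial in the last variable, and let $\mathcal A\subset\Z[x]$ be the set of all their coefficients. Call $x\in\R^e$ \emph{$L$-good} for $\xi$ if every $a\in\mathcal A$ satisfies $a(x)=0$ or $2^{-L}\le|a(x)|\le2^L$.

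\begin{corollary}\label{cor:function}
For $L\ge H$, one can in $\poly(L)$ time partition the $L$-good points into $L$-tame sets $E$ and compute $q_E\in\Q[x]$ with $|\xi-q_E|\le2^{-L}$ on $E$.
\end{corollary}
\begin{proof}
Fix $x$. Some polynomial of the description is not identically zero in the last variable and vanishes at $\xi(x)$. Otherwise all signs would be constant near $\xi(x)$, and the graph would contain a vertical segment. Take the first such polynomial. Let $D$ be its degree at $x$ and $a(x)$ its coefficient vector.

If $x$ is $L$-good, then $(a(x),\xi(x))\in\Omega(D,L)$. Classify $x$ by the chosen polynomial, by $D$, and by the piece of Lemma~\ref{lem:roots} that contains this pair. Use the real part of the corresponding polynomial, composed with $a(x)$.
\end{proof}

We now allow integrals. Fix a constant $b_0$, to be chosen in Lemma~\ref{lem:point}, and call a point \emph{$H$-simple} if it has format $(b_0,H)$. An $H$-simple point is $H'$-simple for every $H'\ge H$. The polynomial $P$ in the next lemma serves the induction; in the end we need only $P=z$.

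\begin{lemma}\label{lem:integral}
Let $\xi:\R^d\times[0,1]^m\to[-2^H,2^H]$ be $H$-tame, let $P\in\Q[x,y,z]$ have description length at most $H$, and let
\[
h(x)=\int_{[0,1]^m}P(x,y,\xi(x,y))\,dy.
\]
In $\poly(H)$ time one can compute $\poly(H)$-tame sets $G_1,G_2,\dots$ (the \emph{guards}), $\poly(H)$-tame sets $S_1,S_2,\dots$, and polynomials $p_1,p_2,\dots\in\Q[x]$ with the following properties. The set $G=\bigcap G_j$ contains every $H$-simple point, and every $x\in G$ satisfies
\[
\|x\|_\infty\le2^{O(H)}\qquad\text{and}\qquad\Bigl|h(x)-\sum_j\mathbf 1_{S_j}(x)\,p_j(x)\Bigr|\le2^{-H}.
\]
\end{lemma}
\begin{proof}
We use induction on $m$. Extend $\xi$ by zero to $\R^{d+m}$. Regard each $a\in\mathcal A$ as a polynomial in $y$ with coefficients in $\Z[x]$. The guard $G_1$ requires that $\|x\|_\infty\le2^{CH}$, and that each of these coefficients is either zero or at least $2^{-CH}$ in absolute value. By (F1), for a large constant $C$ it contains all $H$-simple points.

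Fix $x\in G_1$ and $a\in\mathcal A$. Then $|a(x,y)|\le2^{O(H)}$ for $y\in[0,1]^m$. Either $a(x,\cdot)$ is identically zero, or its maximum modulus on the cube is $\Omega(2^{-CH})$. For $m\geq1$, the Remez inequality of Brudnyi and Ganzburg~\cite{BG} states that a polynomial $f$ of degree at most $D$ and a measurable set $V\subseteq[0,1]^m$ satisfy
\[
\sup_{[0,1]^m}|f|\le\Bigl(\frac{4m}{\operatorname{vol}V}\Bigr)^D\sup_V|f|.
\]
Hence, when $L$ exceeds a large multiple of $H$, the set of $y$ for which $(x,y)$ is not $L$-good has volume $2^{-\Omega(L)}$. For $m=0$, the point $x$ itself is $L$-good.

For $x\in G_1$, $y\in[0,1]^m$ and $|z|\le2^H+1$, both $|P|$ and $|\partial P/\partial z|$ are at most $2^{O(H^2)}$. Apply Corollary~\ref{cor:function} with $L=C'H^2$ for a large constant $C'$. For all $x\in G_1$ we get
\[
\Bigl|h(x)-\sum_E\int_{[0,1]^m}\mathbf 1_E(x,y)\,P(x,y,q_E(x,y))\,dy\Bigr|\le2^{-H-1}.
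\]
If $m=0$, the sum has the required form.

If $m\ge1$, write $y=(y',s)$, and let $P_E(x,y',s)$ be an antiderivative in $s$ of the polynomial $P(x,y,q_E(x,y))$. The set $\{s\in[0,1]:(x,y',s)\in E\}$ has $O(1)$ components. Let $\alpha_j(x,y')\le\beta_j(x,y')$ be the endpoints of the $j$th one, with $\alpha_j=\beta_j=0$ if there are fewer than $j$. These are $L$-tame functions with values in $[0,1]$. The integral over $s$ equals
\[
\sum_j\bigl(P_E(x,y',\beta_j)-P_E(x,y',\alpha_j)\bigr).
\]
We are left with $\poly(H)$ functions of the same kind as $h$, with $m-1$ in place of $m$. Apply the induction hypothesis to each of them, with a parameter $H'=\poly(H)$ so large that the errors add up to at most $2^{-H-1}$. Output all the resulting guards and terms, together with $G_1$.
\end{proof}

\subsection{A near-optimal simple point}\label{sec:point}

An exact maximizer of $F$ may not exist, and if it does it may have large algebraic degree. Near-optimal points are much better behaved.

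\begin{lemma}\label{lem:point}
In the setting of Theorem~\ref{thm:sum} there are a constant $b_0$ and a bound $H=O(\tau+\log(n/\eps))$ such that some $H$-simple point $x^*\in X$ satisfies $F(x^*)\ge\sup_XF-\eps/4$.
\end{lemma}
\begin{proof}
Let $F_M$ be obtained from $F$ by replacing each integral with the average over the grid $\{1/M,2/M,\dots,1\}^m$. Along any axis-parallel line, $g_i(x,\cdot)$ consists of $O(1)$ monotone pieces, so it has total variation $O(2^\tau)$. Replacing one coordinate at a time shows that $|F-F_M|=O(n2^\tau/M)$ everywhere. Choose $M=O(n2^\tau/\eps)$ so that this error is at most $\eps/16$.

Take $x_0\in X$ with $F(x_0)\ge\sup_XF-\eps/16$. Let $\eta$ be the largest power of two that is at most $\eps/(16n)$. For each $i$ and each grid point $y$, consider the set
\[
\bigl\{x:\ g_i(x,y)\ge\eta\lfloor g_i(x_0,y)/\eta\rfloor\bigr\}.
\]
These sets are $(\tau+\log(n/\eps))$-tame, with a common format, and they all contain $x_0$. There may be exponentially many of them. Nevertheless, by (F2) their intersection with $X$ contains a tame point $x^*$, whose format determines $b_0$ and $H$. We have $F_M(x^*)\ge F_M(x_0)-\eps/16$, and therefore $F(x^*)\ge F(x_0)-3\eps/16$.
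\end{proof}

\subsection{Data structure}\label{sec:tree}

The following structure is essentially that of Agarwal et al.~\cite{AAEZ}, who work in the real RAM. We include a proof because we need bit complexity and a description of the regions at the leaves.

\begin{lemma}\label{lem:tree}
Let $\mathcal S$ be a family of $N$ $L$-tame sets in $\R^d$. In expected time $N^{d+\delta}\poly(L)$ one can build a tree of depth $O(\log N)$ in which each node stores an $L$-tame set and a list of members of $\mathcal S$. Define the \emph{region} of a leaf as the intersection of the sets stored on its path from the root. Then:
\begin{enumerate}
\item the regions, some of which may be empty, partition $\R^d$;
\item if $x$ lies in the region of a leaf, then the lists on its path contain exactly those members of $\mathcal S$ that contain $x$, each of them once.
\end{enumerate}
The number of nodes and the total length of the lists are $O(N^{d+\delta})$.
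\end{lemma}
\begin{proof}
We use Guth's theorem~\cite{Guth} in the form given in~\cite[Section~2.1]{AAEZ}. Let $\mathcal Z$ be a multiset of varieties of bounded degree and of dimension less than $e$ in $\R^e$, and let $D=2^{s/e}$ for an integer $s\ge1$. Then there are nonzero polynomials $P_1,\dots,P_s$ with $\deg P_j=O(2^{j/e})$ such that each of their strict sign conditions meets at most $C|\mathcal Z|/D$ members of $\mathcal Z$. Here $C$ depends only on $e$ and the degree bound. The product $P=\prod P_j$ has degree $O(D)$, so $\{P\ne0\}$ has $O(D^e)$ components.

A recursive call receives a subfamily $\mathcal T\subseteq\mathcal S$ and a tame set $K$ with an injective coordinate projection $\phi:K\to\R^e$. It creates the children of the current node, and their sets partition $K$. We start with $K=\R^d$ and $\mathcal T=\mathcal S$.

If $e=0$ or $|\mathcal T|=O(1)$, the children are leaves. Their sets are the non-empty atoms into which $\mathcal T$ cuts $K$, and each lists the members of $\mathcal T$ that contain it.

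Otherwise, for $S\in\mathcal T$ let $Z_S$ be the zero set of the product of the nonzero polynomials that describe $\phi(S\cap K)$. A connected set that misses $Z_S$ is either contained in $\phi(S\cap K)$ or disjoint from it. We compute polynomials as in Guth's theorem for the varieties $Z_S$, with a constant $D=D_e$ and with $2C$ in place of $C$, as follows.

The relation ``$Z_S$ meets a given sign condition of $P_1,\dots,P_s$'' is a formula of constant size in the coefficients. It therefore defines a range space of bounded VC-dimension. With probability at least $1/2$, a random sample of constant size is a $(C/D)$-approximation for this space. The tuples that satisfy Guth's bound for the sample form a non-empty $L$-tame set, and (F1) finds one of them. We test it against all of $\mathcal T$, and repeat if the test fails. Then we create two kinds of children.
\begin{itemize}
\item For each component $U$ of $\{P\ne0\}$ there is a child with the set $K\cap\phi^{-1}(U)$. It lists those $S$ for which $U\cap Z_S=\emptyset$ and $U\subseteq\phi(S\cap K)$. We recurse with the same $K$ and with the at most $2C|\mathcal T|/D$ sets $S$ for which $Z_S$ meets $U$.
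\item The set $K\cap\phi^{-1}(\{P=0\})$ has dimension less than $e$. We split it into $O(1)$ cells $K'$ by (F1). Each cell gives a child with an empty list, where we recurse with $K'$ and $\mathcal T$.
\end{itemize}
Both claimed properties follow by induction along a path.

The set $K$ changes at most $d$ times on a path. Every stored set is computed from $K$ and $O(1)$ input sets, so all stored sets are $L$-tame. The constant $C$ for dimension $e$ depends on $D_d,\dots,D_{e+1}$, but not on $D_e$. We may therefore choose $D_d,D_{d-1},\dots,D_1$ in this order, each sufficiently large. The depth is then $O(\log N)$.

Let $W_e(N)$ be the expected number of $\poly(L)$-time operations of a call. Then $W_0(N)=O(N)$ and
\[
W_e(N)\le A\,D_e^{\,e}\,W_e(2CN/D_e)+O\Bigl(N+\max_{e'<e}W_{e'}(N)\Bigr),
\]
where $A$ does not depend on $D_e$. If $A\,D_e^{\,e}(2C/D_e)^{e+\delta}\le1/2$, this gives $W_e(N)=O(N^{e+\delta})$ for $e\geq1$. The same recurrence bounds the size of the tree.
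\end{proof}

\subsection{Putting it together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Take $H$ as in Lemma~\ref{lem:point}, enlarged so that $H\ge\tau$ and $n2^{-H}\le\eps/16$. Apply Lemma~\ref{lem:integral} to each $g_i$ with $P=z$. Let $Y$ be the intersection of $X$ with all the guards. It contains $x^*$, and it lies in a box of side $2^{O(H)}$. Hence we can round all coefficients of the polynomials $p_j$ to multiples of $2^{-\poly(H)}$, at a total further error of at most $\eps/16$ on $Y$. Let $\tilde F$ be the sum of all the rounded terms $\mathbf 1_{S_j}p_j$. Then
\[
|F-\tilde F|\le\eps/8\ \text{ on }Y,\qquad\text{and so}\qquad\sup\nolimits_Y\tilde F\ge\sup\nolimits_XF-3\eps/8.
\]

Build the tree of Lemma~\ref{lem:tree}, with $\delta/2$ in place of $\delta$, for the $N=n\poly(H)$ sets $S_j$, guards and sets defining $X$. Traverse it from the root. Along the current path, maintain the sum of the polynomials $p_j$ whose sets $S_j$ have been listed, and count the listed guards and sets defining $X$. The count tells us whether the region of a leaf is contained in $Y$ or disjoint from it. The sum equals $\tilde F$ on that region. It has degree $\poly(H)$, and because of the rounding its coefficients have $\poly(H)$ bits.

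A region is described by $O(\log N)$ tame sets. Also, $|\tilde F|\le n2^\tau+1$ on $Y$. So in each non-empty region inside $Y$, binary search with (F3) maximizes $\tilde F$ up to $\eps/4$ in $\poly(H)$ time. Taking the best leaf gives a rational $v$ and a point $\hat x\in Y$ with
\[
\sup\nolimits_Y\tilde F-\eps/4\le v\le\tilde F(\hat x).
\]
Thus $v\ge\sup_XF-5\eps/8$ and $F(\hat x)\ge v-\eps/8$, which imply both claims. The expected time is $n^{d+\delta/2}\poly(H)$, and the powers of $\log n$ are absorbed by $n^{\delta/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $g_i(c,r)=|s_i\cap B(c,r)|/r$ for $r>0$, and $g_i=0$ otherwise. This is a $\tau$-tame function of $d+1$ variables with values in $[0,2]$. Apply Theorem~\ref{thm:sum} with $m=0$. Unless the curve is a single point, its packedness is at least $2$, so additive error gives relative error.
\end{proof}

Relative error is available in general for nonnegative summands, which is the setting of~\cite{Vigneron}.

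\begin{corollary}
If $m=0$ and all $g_i$ are nonnegative, then $\sup_XF$ and $\inf_XF$ can be $(1+\eps)$-approximated within the time bound of Theorem~\ref{thm:sum}. For $\inf_XF$ the functions need not be bounded.
\end{corollary}
\begin{proof}
Up to a factor $n$, the two values are $\max_i\sup_Xg_i$ and $\inf_X\max_ig_i$. Apply (F2) to the sets $\{(t,x):x\in X,\ t\le g_i(x)\}$ and $\{(t,x):x\in X,\ g_i(x)\le t\text{ for all }i\}$. It shows that both numbers are $\tau$-tame, and hence zero or at least $2^{-O(\tau)}$. So additive error $\eps2^{-O(\tau)}$ suffices. For the infimum, $\inf_XF\le n2^{O(\tau)}$, and truncating each $g_i$ just above this bound does not change it.
\end{proof}

Integrals extend the method to objectives that are not algebraic at all, such as the area shared by curved shapes.

\begin{corollary}
Let $A$ and $B$ be unions of $n_1$ and $n_2$ subsets of $[0,1]^d$ of format $(b,\tau)$, with pairwise disjoint interiors within each union. The maximum volume of overlap of $A$ and $B$ under rigid motions can be computed up to additive error $\eps$ in expected time $(n_1n_2)^{d(d+1)/2+\delta}\poly(\tau+\log(1/\eps))$.
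\end{corollary}
\begin{proof}
By (F1), the group of rigid motions splits into $O(1)$ cells, each with a tame parametrization by at most $d(d+1)/2$ variables. The overlap under a motion $\varphi$ is $\sum_{i,j}\int_{[0,1]^d}\mathbf 1[y\in A_i\cap\varphi(B_j)]\,dy$. Apply Theorem~\ref{thm:sum} in each cell.
\end{proof}

\section{A matching lower bound}\label{sec:lower}

The hard curve is a walk on a star of rays from the origin. A very large ball centred near the origin leaves the ray with direction $u$ at distance about $r+\langle u,c\rangle$. By varying the multiplicity of the walk along the ray, we can force this number to lie near a prescribed finite set. We first show that one such constraint can express a whole clause (Section~\ref{sec:clauses}), and then we build the curve (Section~\ref{sec:curve}).

\subsection{One direction per clause}\label{sec:clauses}

For a unit vector $u\in\R^d$ and $z=(z_0,z_1,\dots,z_d)\in\R^{d+1}$, let $\ell_u(z)=z_0+\sum_{i=1}^du_iz_i$.

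Fix integers $k$ and $t$, and consider a $k$-CNF formula with $\nu$ variables, $O(\nu)$ clauses and no empty clause. We assume that $\nu$ is large and, after adding dummy variables, that $\beta=\nu/((d+1)t)$ is an integer. Put
\[
N=4\cdot2^{(\beta+1)t},\qquad P=2^{(\beta+1)k},\qquad\eta=\frac1{2d(d+2)P^2}.
\]

\begin{lemma}\label{lem:clauses}
In $NP^2\poly(\nu)$ time one can compute a multiset $U$ of rational unit vectors, consisting of $\mu=O(\nu)$ opposite pairs and including $\pm e_1,\dots,\pm e_d$, and for each $u\in U$ a set $A_u\subseteq[-(d+1)N,(d+1)N]$ of $O(NP^2)$ rationals, such that:
\begin{enumerate}
\item if the formula is satisfiable, then some $z$ with $\|z\|_\infty\le N$ has $\ell_u(z)\in A_u$ for all $u\in U$;
\item if some $z\in\R^{d+1}$ has $\dist(\ell_u(z),A_u)\le\eta$ for all $u\in U$, then the formula is satisfiable.
\end{enumerate}
For each $u$, the coordinates of $u$ and the elements of $A_u$ have a common denominator of size $O(P^2)$.
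\end{lemma}
\begin{proof}
Split the variables into blocks $(i,j)$ of size $\beta$, where $0\le i\le d$ and $1\le j\le t$. Give the blocks distinct primes $p_{ij}$ between $2^\beta$ and $2^{\beta+1}$. For $v\in\Z^d\setminus\{0\}$ define
\[
\Phi(v)=\bigl(|v|^2,\ v_1^2-v_2^2-\dots-v_d^2,\ 2v_1v_2,\ \dots,\ 2v_1v_d\bigr)\in\Z^{d+1}.
\]
Then $\Phi(v)=|v|^2(1,u(v))$, where $u(v)$ is a rational unit vector. Let $v^{(0)}=e_1$, $v^{(1)}=e_2$, and $v^{(i)}=e_1+e_i$ for $2\le i\le d$. The linear forms $x_i(z)=\langle\Phi(v^{(i)}),z\rangle$ are
\[
x_0=z_0+z_1,\qquad x_1=z_0-z_1,\qquad x_i=2z_0+2z_i\quad(2\le i\le d).
\]

A vector $z\in\Z^{d+1}$ \emph{encodes} the assignment that gives block $(i,j)$ the $\beta$ lowest bits of $x_i(z)\bmod p_{ij}$. Every assignment is encoded by some $z\in2\Z^{d+1}$ with $\|z\|_\infty\le N$. To see this, use the Chinese remainder theorem to choose integers $0\le y_i<N/4$ such that $4y_i$ has the required residues modulo $p_{i1},\dots,p_{it}$. Then solve $x_i(z)=4y_i$, which gives $z_0=2(y_0+y_1)$, $z_1=2(y_0-y_1)$, and $z_i=2y_i-z_0$ for $i\geq2$.

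We now define the constraints. Every set below is truncated to $[-(d+1)N,(d+1)N]$. For $u=\pm e_i$, let $A_u$ be the even integers.

A clause involves at most $k$ blocks. By the Chinese remainder theorem there is a vector $v\in\{1,\dots,P\}^d$ with $v\equiv v^{(i)}\pmod{p_{ij}}$ for each of these blocks $(i,j)$. Since $\Phi$ is a polynomial map with integer coefficients, every $z\in\Z^{d+1}$ satisfies
\[
\langle\Phi(v),z\rangle\equiv x_i(z)\pmod{p_{ij}}
\]
for each of these blocks. So the single integer $s=\langle\Phi(v),z\rangle$ determines the values that $z$ gives to the variables of the clause. Call an integer $s$ \emph{satisfying} if the values read from its residues satisfy the clause. Add $u=u(v)$ and $-u$ to $U$, with
\[
A_u=\{s/|v|^2:\ s\text{ satisfying}\},\qquad A_{-u}=\{s/|v|^2:\ s\in\Z\}.
\]
The size bounds follow from $|v|^2\le dP^2$.

For the first claim, take an even vector $z$ with $\|z\|_\infty\le N$ that encodes a satisfying assignment. Then $\ell_u(z)=\langle\Phi(v),z\rangle/|v|^2\in A_u$ for each clause, and the remaining constraints clearly hold.

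For the second claim, the constraints for $\pm e_i$ place $z_0+z_i$ and $z_0-z_i$ within $\eta$ of even integers. Hence $\|z-\hat z\|_\infty\le\eta$ for some $\hat z\in\Z^{d+1}$. For each clause, $\ell_u(\hat z)$ is then within $(d+2)\eta$ of $A_u$. So the integer $\langle\Phi(v),\hat z\rangle$ is within $|v|^2(d+2)\eta\le1/2$ of a satisfying integer, and must be equal to it. Thus $\hat z$ encodes a satisfying assignment.
\end{proof}

\subsection{The curve}\label{sec:curve}

Put
\[
\lambda=10\mu,\qquad\theta=\eta/3,\qquad R=16d\mu(\lambda+2)N^2/\theta.
\]
For $u\in U$ let $B_u=\{0\}\cup(R+A_u)$, and note that $R+A_u\subseteq[R/2,3R/2]$. For consecutive elements $a<a'$ of $B_u$, halve the segment from $au$ to $a'u$. Take $\lambda-2$ copies of the half nearer to the origin and $\lambda+2$ copies of the other half.

These segments form a connected multigraph in which all degrees are even. Let $\pi$ be an Euler tour of it. This is a polygonal curve with $NP^2\poly(\nu)$ vertices.

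Let $W_u(s)$ be the length that the segments created for $u$ contribute within distance $s$ of the origin. By construction,
\begin{equation}\label{eq:W}
W_u(s)\le\lambda s-2\dist(s,B_u),
\end{equation}
with equality for $s\le\max B_u$.

\begin{lemma}\label{lem:gap}
The packedness of $\pi$ is at most $2\lambda\mu$. It is at least $2\lambda\mu-\theta/(2R)$ if the formula is satisfiable, and at most $2\lambda\mu-\theta/R$ otherwise.
\end{lemma}
\begin{proof}
Consider a ball $B(c,r)$, and suppose first that $|c|\ge r$. Each of the $\mu$ opposite pairs covers a line with multiplicity at most $\lambda+2$, and the ball cuts a chord of length at most $2r$ from that line. Since $d\ge2$, some coordinate axis is at distance at least $|c|/\sqrt2\ge r/\sqrt2$ from $c$, and its chord has length at most $\sqrt2\,r$. Hence
\begin{equation}\label{eq:outside}
\Psi(c,r)\le(\lambda+2)(2\mu-2+\sqrt2)\le2\lambda\mu-1.
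\end{equation}

Now let $|c|<r$. The ray with direction $u$ leaves the ball at distance
\[
h_u=\langle u,c\rangle+\sqrt{r^2-\Delta_u^2},\qquad\text{where }\Delta_u^2=|c|^2-\langle u,c\rangle^2.
\]
Therefore
\begin{equation}\label{eq:h}
\frac{\Delta_u^2}{2r}\le r+\langle u,c\rangle-h_u\le\frac{|c|^2}r.
\end{equation}
We have $\sum_u\langle u,c\rangle=0$. The directions $\pm e_i$ alone give $\sum_u\Delta_u^2\ge2(d-1)|c|^2\ge2|c|^2$. So $\sum_uh_u\le2\mu r-|c|^2/r$, and \eqref{eq:W} yields
\begin{equation}\label{eq:inside}
\Psi(c,r)=\frac1r\sum_uW_u(h_u)\le2\lambda\mu-\lambda\frac{|c|^2}{r^2}-\frac2r\sum_u\dist(h_u,B_u).
\end{equation}
Together with \eqref{eq:outside}, this proves the first claim.

Suppose that the formula is satisfiable, and take $z$ from the first part of Lemma~\ref{lem:clauses}. Let $c=(z_1,\dots,z_d)$ and $r=R+z_0$. Then $|c|<R/2\le r$, and $r+\langle u,c\rangle\in B_u$ for every $u$. The function $W_u$ is $(\lambda+2)$-Lipschitz, so \eqref{eq:W} and \eqref{eq:h} give
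\[
W_u(h_u)\ge\lambda(r+\langle u,c\rangle)-(\lambda+2)|c|^2/r.
\]
Summing over the $2\mu$ directions,
\[
\Psi(c,r)\ge2\lambda\mu-\frac{8d\mu(\lambda+2)N^2}{R^2}=2\lambda\mu-\frac\theta{2R}.
\]

Conversely, suppose that $\Psi(c,r)\ge2\lambda\mu-\theta/R$ for some ball. By \eqref{eq:outside} we have $|c|<r$. By \eqref{eq:inside}, for all $u$,
\[
\frac{|c|^2}{r^2}\le\frac\theta R\le\frac1{100}\qquad\text{and}\qquad\dist(h_u,B_u)\le\frac{\theta r}{2R}\le\frac r{200}.
\]
Since $h_u\ge r-|c|\ge0.9r$, the element of $B_u$ nearest to $h_u$ is not $0$. It lies in $R+A_u$, and so it is at most $3R/2$. This forces $r\le2R$. Hence $\dist(h_u,R+A_u)\le\theta$ and $|c|^2/r\le2\theta$. By \eqref{eq:h}, the vector $z=(r-R,c)$ satisfies $\dist(\ell_u(z),A_u)\le3\theta=\eta$ for all $u$. By Lemma~\ref{lem:clauses} the formula is satisfiable.
\end{proof}

\subsection{Putting it together}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
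Suppose that such an algorithm exists; we may assume $\delta<1$. By the sparsification lemma~\cite{IPZ}, it suffices to solve $k$-SAT with $O(\nu)$ clauses in time $O(2^{(1-\delta')\nu})$, for some $\delta'>0$ that does not depend on $k$.

Build the curve $\pi$. By Lemma~\ref{lem:gap}, a $(1+\eps)$-approximation of its packedness decides the formula for $\eps=\theta/(16\lambda\mu R)$. Here $1/\eps=N^2P^4\poly(\nu)$. Subdivide an edge until the number $n$ of vertices is at least $NP^2$ and satisfies $n^{-2}\le\eps$. Then
\[
n=NP^2\poly(\nu)=2^{(1+2k/t)\nu/(d+1)}\poly(\nu).
\]
The coordinates have $O(\log n)$ bits. The packedness is at most $20\mu^2=O(\log^2n)$, which is below $\log^3n$ for large $\nu$.

The construction and the algorithm together take time
\[
2^{(1+2k/t)(1-\delta/(d+1))\nu}\poly(\nu).
\]
For $t$ large in terms of $k$, this is $O(2^{(1-\delta')\nu})$ with $\delta'=\delta/(2d+2)$. This contradicts SETH.
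\end{proof}

\section{Concluding remarks}

Sums of algebraic functions in fixed dimension can be optimized to high precision in about the time needed to list the cells of an arrangement. For packedness with balls, this is optimal under SETH.

Several questions remain. Our running time depends on the bit length of the input, while Vigneron's arithmetic bound does not, so it is natural to ask for a strongly polynomial version of Theorem~\ref{thm:sum}. The degree of our polynomial in $\log(1/\eps)$ is large, and we have not tried to reduce it. We do not decide exact inequalities such as $\sup F\ge v$. Already for constant summands this includes the sum of square roots problem~\cite{ABKM}. Finally, the lower bound uses polynomially small $\eps$ and the many tangent directions of a sphere. It says nothing about constant $\eps$, or about whether the cubic bound for squares~\cite{GKS} can be improved.

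\end{document}
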